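\documentclass[aps,twocolumn,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Exact ``ring'' structures in the Floquet eigenspectra of a nonlinear two-mode system:\\ from weak to strong driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Floquet eigenspectrum of a nonlinear two-mode system exactly in the limit of weak off-diagonal driving, for every level spacing, coupling $v$, interaction strength $g$, and driving frequency $\omega$. One cubic equation classifies all ``ring'' and triangular structures. A ring of order $n$ exists if and only if $v(v-g)<n^2\omega^2<v(v+g)$, which replaces the known approximate window, and a new ring attached to the upper branch appears for $g>2v$. For almost all parameters, a weak drive splits each of these structures into exactly one stable and one unstable state. For a drive of arbitrary strength and waveform, we prove that there are exactly two Floquet states whenever the quasienergy gap of the linear system exceeds $g$. This threshold is optimal, and the same argument restricts where dynamical instability can occur. For a cosine drive, we also obtain the ring window at any driving strength.
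\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate in a double-well potential is among the simplest systems in which tunneling competes with interactions. Its two-mode Gross-Pitaevskii equation (GPE) describes Josephson oscillations and self-trapping \cite{Smerzi,Raghavan}, as well as a loop in the energy spectrum that obstructs adiabatic following \cite{WuNiu,Liu}. Without driving, the equation is solvable by elliptic functions \cite{Kenkre,Raghavan}. The solution at general level spacing has been worked out in detail for the equivalent Colombo top of celestial mechanics \cite{Haponiak}.

Under periodic driving, Floquet states take the place of stationary states. They correspond to periodic orbits of a classical flow \cite{HolthausStenholm,Holthaus}, a relation that also underlies recent work on many-body Floquet states \cite{Seligmann}. Their number can exceed two, as shown by the triangular levels found at high frequency \cite{Luo} and by numerical continuation in the interaction strength \cite{Morales}. At lower frequencies, Lyu, Lim, and Watanabe \cite{Lyu} found ``ring'' and ``multiple-ring'' structures numerically. Keeping two Fourier components per mode, at zero level spacing and vanishing driving strength, they estimated the window of the first ring as
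\begin{equation}
v-g/2\le\omega\le v+g/2 .
\label{old}
\end{equation}
This agrees with their numerics for $g\lesssim v/2$ and deviates beyond. They also observed dynamical instability in the middle of a band. To our knowledge, Eq.~(\ref{old}) has not been improved since.

In this work we remove the truncation and treat every level spacing and interaction strength. We obtain the exact windows, the end points and connectivity of all the additional branches, and a ring that occurs only beyond the range $g\le2v$ explored in Ref.~\cite{Lyu}. We then turn to finite driving, where our main result is an optimal condition, valid for any drive, that excludes all additional states. The results are analytical, and the numerical spectra used for comparison are those of Ref.~\cite{Lyu}.

Section II defines the model. Section III classifies the eigenspectra at weak driving, and Sec.~IV treats driving of arbitrary strength. Section V gives a summary and the parameters needed for an experiment. We use units with $\hbar=1$.

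\section{Model}

The normalized amplitudes $\psi=(a,b)^{\rm T}$ obey $i\dot\psi=H\psi$ with \cite{Lyu}
\begin{equation}
H=\frac12\begin{bmatrix}\gamma-gz & f(t)\\ f^*(t) & -\gamma+gz\end{bmatrix},\qquad z=|a|^2-|b|^2 .
\end{equation}
Here $\gamma$ is the level spacing and $g>0$. We consider the rotating drive $f=v+\delta v\,e^{i\omega t}$ and the cosine drive $f=v+\delta v\cos\omega t$, with $v>0$ and period $T=2\pi/\omega$. A Floquet state satisfies $\psi(t+T)=e^{-i\epsilon T}\psi(t)$. We count states up to a global phase, with the quasienergy $\epsilon$ taken modulo $\omega$.

The Bloch vector $\bm s=(x,y,z)$, where $x+iy=2a^*b$, obeys
\begin{equation}
\dot{\bm s}=(\bm B_0-gz\,\bm e_z)\times\bm s,\qquad \bm B_0=({\rm Re}f,-{\rm Im}f,\gamma).
\label{bloch}
\end{equation}
Since $\bm s$ determines $\psi$ up to a phase, Floquet states are in one-to-one correspondence with $T$-periodic solutions of Eq.~(\ref{bloch}). Their multipliers are the eigenvalues of the linearized period map $\mathcal M$, a real $2\times2$ matrix of determinant one. We call a state stable if $|{\rm tr}\,\mathcal M|<2$ and unstable if $|{\rm tr}\,\mathcal M|>2$.

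For $\delta v=0$, the stationary states satisfy $(v,0,\gamma-gz)=\mu\bm s$. They lie at
\begin{equation}
\gamma=\pm\Big(1+\frac g\mu\Big)\sqrt{\mu^2-v^2},\qquad \epsilon=\frac\mu2 .
\label{stat}
\end{equation}
The upper branch has $\mu\ge v$. The lower branch, including its loop, has $\mu\le-v$. There are two stationary states if $g^{2/3}<v^{2/3}+|\gamma|^{2/3}$ and four if the inequality is reversed \cite{Liu}.

\section{Floquet eigenspectra}

\subsection{Periodic orbits}

As in the simplified analysis of Ref.~\cite{Lyu}, we first put $\delta v=0$ while retaining the period $T$. Every nonstationary Floquet state then lies on a closed orbit of period $\tau=T/n$, and we call the integer $n\ge1$ its order. Our aim here is to label all orbits, at all $\gamma$, so that the condition $\tau=T/n$ can be solved globally.

The energy $E=vx+\gamma z-gz^2/2$ is conserved. With $U=\gamma-gz$ and $\lambda=gE-\gamma^2/2$, we have
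\begin{equation}
gvx=\lambda+U^2/2,\qquad gvy=-\dot U .
\label{xy}
\end{equation}
The condition $|\bm s|=1$ gives the familiar quartic \cite{Raghavan,Haponiak}
\begin{equation}
\dot U^2=g^2v^2-v^2(U-\gamma)^2-(\lambda+U^2/2)^2 .
\label{quartic}
\end{equation}

A closed orbit meets the circle $y=0$ at exactly two turning points, with different values of $z$. They can be written uniquely as $(x,z)=(\sin(\theta\pm\chi),\cos(\theta\pm\chi))$ with $0<\theta,\chi<\pi$. We define
\begin{equation}
w=v\cot\theta,\quad W=\sqrt{v^2+w^2},\quad \eta=1+\frac gW\cos\chi .
\end{equation}
Equality of the energies at the two points reads $\gamma=v\cot\theta+g\cos\theta\cos\chi$, that is,
\begin{equation}
\gamma=w\eta .
\label{gam}
\end{equation}
Thus $(w,\eta)$ specifies both the level spacing and the orbit. The allowed range is
\begin{equation}
1-g/W<\eta<1+g/W .
\label{strip}
\end{equation}
At its two edges the orbit shrinks to the stationary states with $\mu=-W$ and $\mu=W$, respectively.

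The turning values of $U$ are $w\pm r$, where $r=g\sin\theta\sin\chi$, so that
\begin{equation}
r^2=v^2\left[g^2/W^2-(\eta-1)^2\right].
\end{equation}
The right-hand side of Eq.~(\ref{quartic}) has no cubic term, and its linear term is $2v^2\gamma U$. It therefore factorizes as
\begin{equation}
4\dot U^2=[r^2-(U-w)^2][(U+w)^2+\kappa]
\label{factor}
\end{equation}
with $\kappa=4v^2\eta-r^2$; the case $w=0$ follows by continuity. A pair $(w,\eta)$ in the range (\ref{strip}) describes a closed orbit precisely when the second factor is positive for $|U-w|\le r$.

Set $U=w+r\cos\alpha$ and $\Lambda=w^2+v^2\eta$. The second factor equals $4(\Lambda\pm wr)$ at $\alpha=0,\pi$. The substitution $u=(\Lambda-wr)\tan^2(\alpha/2)$ turns it into $4\cos^4(\alpha/2)R(u)/(\Lambda-wr)$, where
\begin{align}
R(u)&=(u+\Lambda)^2-r^2(u+w^2)\label{R1}\\
&=(u+w^2)\Big(u+W^2-\frac{g^2v^2}{W^2}\Big)+v^2\eta^2(u+W^2).\label{R2}
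\end{align}
The period is then
\begin{equation}
\tau=\int_0^\pi\frac{4\,d\alpha}{\sqrt{(2w+r\cos\alpha)^2+\kappa}}
=2\int_0^\infty\frac{du}{\sqrt{uR(u)}} .
\label{period}
\end{equation}

The orbit is closed if and only if $R>0$ on $[0,\infty)$. Necessity follows from the substitution. Conversely, positivity of $R$ forces $\Lambda>0$, since otherwise $R(-\Lambda)\le0$. Then $R(0)>0$ gives $\Lambda>|w|r$, and the substitution can be reversed.

For $r\to0$, Eq.~(\ref{period}) gives $\tau=2\pi/\sqrt\Lambda$. This is the period of small oscillations about a stationary state, whose Bogoliubov frequency is thus $(\mu^2+gv^2/\mu)^{1/2}$.

Finally, the equation for the phase of $a$ gives the quasienergy of an orbit as a quadrature,
\begin{equation}
\epsilon=\frac1{2\tau}\int_0^\tau\Big(U+\frac{vx}{1+z}\Big)dt\pmod\omega .
\label{eps}
\end{equation}
An orbit through $z=-1$ is included by continuity. Exchanging the two modes sends $w\to-w$ and leaves $\eta$ and $\epsilon$ unchanged.

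\subsection{``Ring'' and triangular structures}

We now describe all states of order $n$ as $\gamma$ varies. Write $\nu=n\omega$ and $\nu_+^2=v(v+g)$, and let
\begin{equation}
\nu_c^2=\begin{cases}v(v+g), & g\le2v,\\ 3(gv^2/2)^{2/3}, & g>2v.\end{cases}
\end{equation}
The orbits of order $n$ form analytic arcs that end on the stationary branches. An arc with both ends on one branch closes a ring with that branch. An arc joining the two branches is the base of a triangular structure. Exactly four cases occur:
\begin{enumerate}
\item[(i)] For $\nu^2\le v(v-g)$, there is no arc.
\item[(ii)] For $v(v-g)<\nu^2<\nu_c^2$, there is one ring, attached to the lower branch.
\item[(iii)] For $\nu_c\le\nu<\nu_+$, which requires $g>2v$, there are two triangular structures and one ring attached to the \emph{upper} branch.
\item[(iv)] For $\nu\ge\nu_+$, there are two triangular structures.
\end{enumerate}
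The end points are given by Eq.~(\ref{stat}), with $\mu$ running over the real roots $|\mu|\ge v$ of
\begin{equation}
\mu^3-\nu^2\mu+gv^2=0 .
\label{cubic}
\end{equation}
In particular, a ring of order $n$ exists if and only if
\begin{equation}
v(v-g)<n^2\omega^2<v(v+g).
\label{window}
\end{equation}

To prove these statements, fix $W\ge v$ and regard $Z=\eta^2$ in Eq.~(\ref{R2}) as a free real variable. Then $R$ increases strictly with $Z$, and it is positive on $[0,\infty)$ exactly for $Z$ above some value $Z_c$. At $Z_c$ it has either a zero at $u=0$ or a double zero at $u>0$, so the integral (\ref{period}) diverges. For $Z>Z_c$ the integral has a negative derivative and decreases to zero. Hence $\tau=2\pi/\nu$ has a unique solution $Z_\nu(W)>Z_c$, which is analytic in $W^2$.

The required orbits are therefore the points $\eta=\pm\sqrt{Z_\nu}$ that satisfy Eq.~(\ref{strip}). We locate them by three comparisons.

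First, take $\eta=1\pm g/W$. Then $R=(u+\Lambda)^2$ with $\Lambda=W^2\pm gv^2/W$. If $\Lambda>0$, the frequency is $\sqrt\Lambda$. If $\Lambda\le0$, this value of $\eta^2$ is at most $Z_c$. Monotonicity in $Z$ gives
\begin{align}
Z_\nu<(1+g/W)^2&\iff W^2+gv^2/W>\nu^2,\label{c1}\\
Z_\nu>(1-g/W)^2&\iff W<M .\label{c2}
\end{align}
Here $M$ is the unique positive solution of $M^2-gv^2/M=\nu^2$, so $-M$ is the negative root of Eq.~(\ref{cubic}). The two sides of the first inequality in Eq.~(\ref{c2}) are equal only at $W=M$.

Next, take $\eta=0$. Both remaining factors in Eq.~(\ref{R2}) increase with $W$, and their product is positive on $[0,\infty)$ exactly for $W>\max(v,\sqrt{gv})$. On this range $\tau$ decreases from infinity to zero with nonzero derivative. There is thus a unique $W_0>v$ such that
\begin{equation}
Z_\nu>0\iff W<W_0 ,
\label{c3}
\end{equation}
and $W_0$ is a simple zero of $Z_\nu$.

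We impose the lower inequality in Eq.~(\ref{strip}) first. For $W<M$, Eq.~(\ref{c2}) admits the positive root $\eta=\sqrt{Z_\nu}$ and excludes the negative one. For $W\ge M$, any root has $|\eta|\le|1-g/W|$, so it can be admitted only if $W<g$. This leaves three possibilities.

If $M\le v$, no orbit remains. This is case (i).

If $M>v$ and $M\ge g$, the orbits form the graph $\eta=\sqrt{Z_\nu}$ over $W<M$. This is one arc through $w=0$, with both ends on the lower branch at $\mu=-M$.

If $M<g$, then $g>M>v$. Equation (\ref{c2}) gives $Z_\nu(M)>0>Z_\nu(g)$, so $M<W_0<g$. On each side of $w=0$, the positive root continues to $W_0$. There it turns analytically into the negative root, which returns to $\mu=-M$. Again we obtain a single arc with both ends on the lower branch.

It remains to impose the upper inequality in Eq.~(\ref{strip}). By Eq.~(\ref{c1}), this removes the interval $\mu_1\le W\le\mu_2$ between the positive roots of Eq.~(\ref{cubic}), if such roots exist. Each cut produces an end point on the upper branch. Since $\mu_1+\mu_2=M$, the cuts occur only in the part $W<M$.

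On $W\ge v$, the function $W^2+gv^2/W$ starts at $\nu_+^2$ and has the minimum value $\nu_c^2$. For $\nu<\nu_c$, nothing is removed, which gives case (ii). For $\nu_c\le\nu<\nu_+$, we have $v<\mu_1\le\mu_2$. One interval is then removed on each side of $w=0$, which leaves the three arcs of case (iii). For $\nu\ge\nu_+$, we have $\mu_1\le v\le\mu_2$. The middle of the arc is then removed, which gives case (iv). This completes the classification.

The quasienergy along each arc follows from Eqs.~(\ref{gam}), (\ref{period}), and (\ref{eps}). Since $\epsilon$ is even in $w$, the two ends of a ring lie on the same Floquet copy of a branch.

The upper ring in case (iii) has a simple origin. For $g>2v$, the Bogoliubov frequency of the upper branch has its minima away from $\gamma=0$. As $\nu$ increases through $\nu_c$, the lower ring touches the upper branch at these two points and breaks into three pieces. The middle piece shrinks to the bottom of the upper branch as $\nu\to\nu_+$.

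\subsection{``Multiple-ring'' structures}

The classification depends on $n$ and $\omega$ only through their product. The number of rings is therefore the number of integers $n\ge1$ satisfying Eq.~(\ref{window}). For $g\ge v$ it equals $\lceil\nu_+/\omega\rceil-1$, and no ring is lost as $\omega$ decreases.

For $n=1$ and $g\ll v$, expanding Eq.~(\ref{window}) reproduces Eq.~(\ref{old}). The exact lower edge $\sqrt{v(v-g)}$ falls to zero at $g=v$, which accounts for the rapid departure from Eq.~(\ref{old}) reported in Ref.~\cite{Lyu}.

The upper edge can be compared with the values quoted there, in units of $v$. For $g=0.5$, the first ring is born at $\omega=\sqrt{1.5}\approx1.225$. Numerically it is absent at $1.25$ and present at $1.2$. For $g=1$, the second ring is born at $\omega=1/\sqrt2\approx0.707$. The numerical value is about $0.7$, whereas the truncation gives $0.75$. At $g=1$ and $\omega=0.35$, Eq.~(\ref{window}) gives a fourth ring in addition to the three reported. It lies only $1\%$ inside its window, at the same value $n\omega=1.4$ at which the second ring was seen to emerge.

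The proof also locates the onset of intertwining with the loop. The condition $M<g$ is equivalent to
\begin{equation}
g^2>v^2+n^2\omega^2 .
\end{equation}
Exactly in this case, the arcs contain two mirror-image self-trapped orbits with $\eta=0$. They cross at $\gamma=0$ and end on the loop at the opposite sign of $\gamma$. For $n\omega=v$ the threshold is $g=\sqrt2\,v$, within the range where the ring was seen to merge with the loop \cite{Lyu}.

For the rotating drive, passing to the frame that rotates at $\omega$ replaces $(\gamma,v,\delta v,\omega)$ by $(\gamma+\omega,\delta v,v,-\omega)$. The same classification therefore holds in the opposite limit $v\to0$, with $\delta v$ in place of $v$ and the structures centered at $\gamma=-\omega$.

\subsection{Splitting by a weak drive}

Each point of an arc represents a circle of states related by time translation. We now show how the rotating drive lifts this degeneracy. Let $N_0$ be the number of stationary states at a given $\gamma$, and let $N_n$ be the number of orbits of order $n$. For almost every $(\gamma,g,\omega)$ and all sufficiently small $\delta v>0$, the number of Floquet states is exactly
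\begin{equation}
N=N_0+2\sum_{n\ge1}N_n .
\label{count}
\end{equation}
Each orbit yields one stable and one unstable state, and the growth rate of the latter is proportional to $\delta v^{n/2}$.

We use the standard resonant normal form \cite{AKN}. The point that needs proof is that its leading coefficient does not vanish identically at any order $n$.

Let $(I,\varphi)$ be action-angle variables near an orbit $I_*$ of frequency $\Omega(I_*)=n\omega$, with $\varphi=0$ at the turning point of larger $z$. With $\xi=x+iy$, the drive adds
\begin{equation}
\tfrac12\left(\delta\,\xi e^{i\omega t}+\bar\delta\,\xi^*e^{-i\omega t}\right),\qquad \delta=\bar\delta=\delta v,
\end{equation}
to the Hamiltonian $E$. A term proportional to $\delta^j\bar\delta^{\,l}e^{i[k\varphi+(j-l)\omega t]}$ can be removed by a $T$-periodic canonical transformation unless $kn+j-l=0$. The divisors of the removable terms are bounded away from zero near $I_*$. After $n$ steps, the Hamiltonian is
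\begin{equation}
K(I,\delta v^2)+\delta v^n\,{\rm Re}\big[C_n(I)e^{i(n\omega t-\varphi)}\big]+O(\delta v^{n+1}),
\end{equation}
with analytic remainder.

Suppose that $C_n$ and $\Omega'=d\Omega/dI$ are nonzero at $I_*$. The fixed points of the period map satisfy
\begin{align}
\Omega(I)-n\omega+O(\delta v)&=0,\\
|C_n|\sin(\varphi-\varphi_0)+O(\delta v)+O(I-I_*)&=0,
\end{align}
where $\varphi_0$ is a constant. The first equation gives $I=I_*+O(\delta v)$ as a function of $\varphi$. The second then has exactly two roots. Using $2-{\rm tr}\,\mathcal M=\det(\mathcal M-1)$, we find at these roots
\begin{equation}
{\rm tr}\,\mathcal M=2\pm T^2|\Omega'C_n|\,\delta v^n+O(\delta v^{n+1}),
\end{equation}
which gives the stated stability and growth rate.

To control $C_n$, regard it as a function of $(g,w,\chi)$, with $\omega=\Omega/n$. It is real analytic, including at $g=0$, because no step divides by $\Omega'$. Its domain is connected. Indeed, every orbit with $\eta\le0$ is joined along its arc to one with $\eta>0$. By Eq.~(\ref{R2}), we can then increase $\eta$ until $\chi$ is small, and afterwards decrease $g$ to zero. It thus suffices to show that $C_n\ne0$ at $g=0$.

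At $g=0$ the Hamiltonian is linear in $\bm s$, and linear functions are closed under Poisson brackets. Each transformation therefore acts on $\psi$ as a $T$-periodic matrix, and $C_n$ is a constant times $\sin\chi$. Treat $\delta$ and $\bar\delta$ as independent and put $\bar\delta=0$. If the constant vanished, the propagator over one period at $W=n\omega$ would be $(-1)^n+O(\delta^{n+1})$.

However, eliminating $a$ gives $-4\ddot b=(n^2\omega^2+v\delta e^{i\omega t})b$. This equation has the solution
\begin{equation}
b=\sum_{k=0}^{n-1}\beta_k\delta^ke^{i(k-n/2)\omega t}+\beta\delta^n\,t\,e^{in\omega t/2}+O(\delta^{n+1}),
\end{equation}
with $\beta_0=1$, $4\omega^2k(k-n)\beta_k=v\beta_{k-1}$, and $-4in\omega\beta=v\beta_{n-1}$. Since $\beta\ne0$, the secular term contradicts that form of the propagator. The zeros of $C_n$ thus have measure zero, and so does their image in the parameters $(\gamma,g,\omega)$.

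We exclude three further sets of measure zero: parameters with a degenerate stationary state, those with a Bogoliubov frequency equal to a multiple of $\omega$, and those for which some $n\omega$ is a critical value of $\Omega$. For the remaining parameters, each stationary state is a nondegenerate fixed point and continues uniquely. The resonant orbits are isolated and cannot accumulate at a stationary state or a separatrix, so they are finite in number. By compactness, a small drive creates no fixed points away from these states and orbits. This proves Eq.~(\ref{count}).

For $n=1$, the coefficient can be given explicitly. If $\kappa\ne0$, then $U$ is an elliptic function with periods $\tau$ and $\tau'$, where ${\rm Im}\,\tau'>0$. It has two poles $t_\pm$ per cell, near which $U=\pm2i/(t-t_\pm)+O(t-t_\pm)$. By Eq.~(\ref{xy}), $gv\xi=\lambda+U^2/2-i\dot U$ is regular at $t_-$, and hence equals a constant minus $4\wp(t-t_+)$. Integrating around a cell based on the real axis gives
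\begin{equation}
C_1=\frac1\tau\int_0^\tau\xi e^{i\omega t}dt=\frac{4\omega^2}{gv}\,\frac{e^{i\omega t_+}}{1-e^{i\omega\tau'}}\ne0 .
\end{equation}
For $g\le v$ we always have $\kappa=v^2[(1+\eta)^2-g^2/W^2]>0$, so $C_1$ has no zeros at all.

\section{Arbitrary driving strength}

\subsection{Number of states and dynamical stability}

We now allow $\bm B_0(t)$ to be any continuous $T$-periodic field. Let $\epsilon_1$ and $\epsilon_2$ be the quasienergies of the linear system, with $g=0$ and the same drive. Their gap on the Brillouin zone is
\begin{equation}
\Delta=\min_{k\in\mathbb Z}|\epsilon_1-\epsilon_2-k\omega|\in[0,\omega/2].
\end{equation}
The following statements hold for every amplitude and waveform:
\begin{enumerate}
\item[(a)] If $\Delta>g$, there are exactly two Floquet states, and they depend smoothly on the parameters.
\item[(b)] If $g<\Delta<\omega/2-g$, both states are stable.
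\end{enumerate}
Thus all rings, loops, and triangular structures are confined to $\Delta\le g$. Outside this region, an instability requires negative multipliers and is confined to $\Delta\ge\omega/2-g$. In the range (b), neither a terminal point nor a dynamical instability can occur. These are the two causes of the breakdown of adiabaticity identified in Ref.~\cite{Lyu}.

The proof follows the direction of a tangent vector, as in the definition of Ruelle's rotation number \cite{Ruelle}. Let $\bm s(t)$ be a solution, and let $\bm d(t)\perp\bm s(t)$ be a nonzero solution of the linearized equation
\begin{equation}
\dot{\bm d}=(\bm B_0-gz\bm e_z)\times\bm d-gd_z\,\bm e_z\times\bm s .
\label{lin}
\end{equation}
Define the frame $\bm e_1=\bm s$, $\bm e_2=\bm d/|\bm d|$, $\bm e_3=\bm e_1\times\bm e_2$, and put $m_j=\bm e_z\cdot\bm e_j$.

Equation (\ref{bloch}) fixes the angular velocity of this frame up to a multiple of $\bm e_1$. That multiple is the additional contribution of the last term of Eq.~(\ref{lin}) to $\dot{\bm e}_2\cdot\bm e_3$, which is $gm_2^2$. The angular velocity is therefore $\bm B_0+\bm A$, with
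\begin{equation}
\bm A=-gm_1\bm e_z+gm_2^2\bm e_1 .
\end{equation}
Its nonlinear part obeys
\begin{equation}
|\bm A|^2=g^2(m_1^2-2m_1^2m_2^2+m_2^4)\le g^2(m_1^2+m_2^2)\le g^2 .
\end{equation}

Let $F(t)$ be the matrix with columns $\bm e_j$, and let $O(t)$ be the rotation generated by $\bm B_0$. Then $O^{-1}F$ turns with angular speed at most $g$. The rotation angle defines a bi-invariant distance on ${\rm SO}(3)$, so
\begin{equation}
{\rm dist}\big(O(T),F(T)F(0)^{-1}\big)\le gT .
\label{dist}
\end{equation}
The rotation angle of $O(T)$ is $\Delta T$.

Suppose that a Floquet state has a positive multiplier, and take $\bm d(0)$ to be its eigenvector. Then $F(T)=F(0)$, and Eq.~(\ref{dist}) gives $\Delta\le g$. For a negative multiplier, $F(T)F(0)^{-1}$ is a rotation by $\pi$, and the triangle inequality gives $\omega/2-\Delta\le g$.

If $\Delta>g$, every Floquet state therefore has ${\rm tr}\,\mathcal M<2$, that is, $\det(1-\mathcal M)>0$. All fixed points of the period map are then nondegenerate and have index $+1$. The map is homotopic to the identity of the sphere, so the Lefschetz theorem \cite{GP} states that the indices sum to two. Together with the implicit function theorem, this proves (a). In the range (b), there are no real multipliers of either sign, which proves stability.

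The threshold in (a) cannot be lowered for either drive of Sec.~II, at any fixed $v$ and $\delta v$. To see this, put $\gamma=n\omega+\gamma'$ with $|\gamma'|<g$ and $|\gamma'|\le\omega/2$, and let $n\to\infty$. In the frame rotating about $\bm e_z$ at frequency $n\omega$, the transverse field is bounded and its time integral is $O(1/n)$. Integration by parts and Gronwall's inequality show that the flow on $[0,T]$ converges uniformly to precession about $\bm e_z$ at the rate $\gamma'-gz$. The same argument with $g=0$ gives $\Delta\to|\gamma'|$.

Both drives have the reversal symmetry $(t,y)\to(-t,-y)$. A solution with $y(0)=y(T/2)=0$ is therefore $T$-periodic \cite{Devaney}. For the initial point $(\sin\theta,0,\cos\theta)$, we have
\begin{equation}
(-1)^ny(T/2)\to\sin\theta\,\sin\left[(\gamma'-g\cos\theta)T/2\right].
\end{equation}
This function changes sign at $\theta=0$, $\pi$, and $\pm\arccos(\gamma'/g)$. For large $n$ there are consequently at least four Floquet states, with $\Delta$ arbitrarily close to any prescribed value below $\min(g,\omega/2)$.

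\subsection{Ring window for the cosine drive}

For the cosine drive at $\gamma=0$, the points $x=\pm1$ are Floquet states at every $\delta v$. Every other solution can be written as $y+iz=\sqrt{1-x^2}\,e^{i\vartheta}$, with
\begin{equation}
\dot\vartheta=f(t)+gx\sin^2\vartheta,\qquad \dot x=g(1-x^2)\sin\vartheta\cos\vartheta .
\label{polar}
\end{equation}
We define a ring state of order $n$ as a Floquet state whose angle $\vartheta$ advances by $2\pi n$ per period. At $\delta v=0$, these are the states at the point $w=0$ of the rings of Sec.~III.

On the circles $x=\pm1$, Eq.~(\ref{polar}) reduces to
\begin{equation}
\dot\vartheta_\pm=v+\delta v\cos\omega t\pm g\sin^2\vartheta_\pm .
\label{rsj}
\end{equation}
This is the equation of an overdamped Josephson junction. Its mean frequencies $\bar\Omega_\pm=\lim_{t\to\infty}\vartheta_\pm(t)/t$ exist and are independent of the initial angle \cite{Klimenko}. For any $\delta v$, there are at least four ring states of order $n$ if
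\begin{equation}
\bar\Omega_-<n\omega<\bar\Omega_+ ,
\label{strong}
\end{equation}
and there are none if $n\omega$ lies outside the closed interval $[\bar\Omega_-,\bar\Omega_+]$.

The second statement follows by comparison. Since $|x|<1$, solutions with the same initial angle satisfy $\vartheta_-\le\vartheta\le\vartheta_+$ for $t\ge0$.

For the first statement, take $\vartheta_0\in\{0,\pi/2,\pi,3\pi/2\}$. Equation (\ref{polar}) is invariant under $(t,\vartheta)\to(-t,2\vartheta_0-\vartheta)$, and under $(t,\vartheta)\to(T-t,2\vartheta_0+2\pi n-\vartheta)$. By the second symmetry, a solution with $\vartheta(0)=\vartheta_0$ and $\vartheta(T/2)=\vartheta_0+n\pi$ is a ring state of order $n$.

Start $\vartheta_+$ at $\vartheta_0$, and suppose that $\vartheta_+(T/2)\le\vartheta_0+n\pi$. The solution $\tilde\vartheta_+$ passing through $\vartheta_0+n\pi$ at $T/2$ then has $\tilde\vartheta_+(0)\ge\vartheta_0$. By symmetry,
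\begin{equation}
\tilde\vartheta_+(T)=2\vartheta_0+2\pi n-\tilde\vartheta_+(0)\le\tilde\vartheta_+(0)+2\pi n .
\end{equation}
This implies $\bar\Omega_+\le n\omega$, contrary to Eq.~(\ref{strong}). Hence $\vartheta_+(T/2)>\vartheta_0+n\pi$, and in the same way $\vartheta_-(T/2)<\vartheta_0+n\pi$. By continuity, some $x(0)\in(-1,1)$ gives equality. The four choices of $\vartheta_0$ give four distinct states.

At $\delta v=0$, we have $\bar\Omega_+=\sqrt{v(v+g)}$ and $\bar\Omega_-=\sqrt{v\max(v-g,0)}$, which recovers Eq.~(\ref{window}). The opposite limit follows from the oscillatory-integral argument used for the Josephson equation in Ref.~\cite{Klimenko}. With $\phi=\vartheta_\pm-(\delta v/\omega)\sin\omega t$, Eq.~(\ref{rsj}) becomes
\begin{equation}
\dot\phi=v\pm\frac g2\mp\frac g2\cos\Big(2\phi+\frac{2\delta v}\omega\sin\omega t\Big).
\end{equation}
By stationary phase, the integral of $\exp[2i(\delta v/\omega)\sin\omega t]$ over any part of a period is $O(\delta v^{-1/2})$. Since $|\dot\phi|\le v+g$, one integration by parts gives
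\begin{equation}
\bar\Omega_\pm=v\pm g/2+O(\delta v^{-1/2}).
\end{equation}
The estimate (\ref{old}), although derived for weak driving, is thus the exact limiting window for a very strong cosine drive.

\section{Conclusion}

We have classified the Floquet eigenspectrum of the nonlinear two-mode system in the weak-driving limit at all level spacings, interaction strengths, and frequencies. The ring and triangular structures are arcs of resonant orbits, with end points fixed by Eq.~(\ref{cubic}). This gives the exact window (\ref{window}), the threshold for intertwining with the loop, and a new ring on the upper branch. For almost all parameters, a weak rotating drive splits every arc into a stable and an unstable band.

At arbitrary driving strength, additional states can exist only where the linear quasienergy gap is at most $g$, and this bound is optimal. For the cosine drive at $\gamma=0$, the ring window is given by Eq.~(\ref{strong}) up to its end points. We have not determined the full shape of the spectrum at intermediate driving strength, and our stability statements concern the linearized dynamics.

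Finally, we consider the parameters needed to observe the upper ring. Reference \cite{Lyu} estimates $g/v\gtrsim6$ for an existing double-well experiment, with driving frequencies from order $v$ upward. The condition $g>2v$ is therefore met without reducing the atom number. For $g=6v$, the upper ring of order one occupies $3^{5/6}\le\omega/v<\sqrt7$, or about $2.50\le\omega/v<2.65$. Near the upper edge of this window, its states are small oscillations about the in-phase mode that are locked to the drive.

\begin{thebibliography}{99}
\bibitem{Smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. \textbf{79}, 4950 (1997).
\bibitem{Raghavan} S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A \textbf{59}, 620 (1999).
\bibitem{WuNiu} B. Wu and Q. Niu, Phys. Rev. A \textbf{61}, 023402 (2000).
\bibitem{Liu} J. Liu, L. Fu, B.-Y. Ou, S.-G. Chen, D.-I. Choi, B. Wu, and Q. Niu, Phys. Rev. A \textbf{66}, 023404 (2002).
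\bibitem{Kenkre} V. M. Kenkre and D. K. Campbell, Phys. Rev. B \textbf{34}, 4959 (1986).
\bibitem{Haponiak} J. Haponiak, S. Breiter, and D. Vokrouhlick\'y, arXiv:2003.14198.
\bibitem{HolthausStenholm} M. Holthaus and S. Stenholm, Eur. Phys. J. B \textbf{20}, 451 (2001).
\bibitem{Holthaus} M. Holthaus, Phys. Rev. A \textbf{64}, 011601(R) (2001).
\bibitem{Seligmann} S. Seligmann and M. Holthaus, arXiv:2503.18465.
\bibitem{Luo} X. Luo, Q. Xie, and B. Wu, arXiv:0712.1257.
\bibitem{Morales} L. Morales-Molina and S. Flach, arXiv:0710.1339.
\bibitem{Lyu} G. Lyu, L.-K. Lim, and G. Watanabe, arXiv:2001.06173.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006).
\bibitem{Ruelle} D. Ruelle, Ann. Inst. Henri Poincar\'e, Phys. Th\'eor. \textbf{42}, 109 (1985).
\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology} (Prentice-Hall, Englewood Cliffs, 1974).
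\bibitem{Devaney} R. L. Devaney, Trans. Am. Math. Soc. \textbf{218}, 89 (1976).
\bibitem{Klimenko} A. Klimenko and O. Romaskevich, arXiv:1305.6746.
\end{thebibliography}

\end{document}
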